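\documentclass[a4paper]{article}
\usepackage{amsfonts,amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{example}{Example}[section]
\newcommand{\C}{\mathbf{C}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\btr}{b^{\rm tr}}
\newcommand{\wz}{\langle\zeta\rangle}
\newcommand{\pf}{\noindent{\bf Proof}. }
\newcommand{\qed}{{\bf Q.E.D.}\medskip}
\begin{document}
\title{{\bf HOLOMORPHIC FORMS AND PLURICANONICAL SYSTEMS OF
VARIETIES OF GENERAL TYPE}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction}

Let $X$ be a smooth complex projective $n$-fold of general type, and let
\[
\vol(X)=n!\lim_{m\to\infty}m^{-n}\dim H^0(X,mK_X)
\]
be its canonical volume. By the theorem of Tsuji, Hacon--McKernan and
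Takayama (\cite{ts,hm,ta}), there is an integer $\nu_n$, depending only on
$n$, such that $|mK_X|$ is birational for all $m\geq\nu_n$. Thus the
positivity of $K_X$ has a universal lower bound. One expects much more
positivity when $X$ carries many holomorphic forms.

\medskip\noindent
{\bf Problem}. How positive must $K_X$ be in terms of
$h^{p,0}(X)=\dim H^0(X,\Omega^p_X)$?
\medskip

For curves we have $\vol(X)=2h^{1,0}-2$, and for surfaces we have Noether's
inequality $\vol(X)\geq 2h^{2,0}-4$. In every dimension, M.~Chen and
Z.~Jiang bounded $\vol(X)$ from below by a linear function of $h^{p,0}(X)$
(\cite[Theorem 2.1]{cj}). Linear growth does occur, for products of a
varying $p$-fold with a fixed $(n-p)$-fold. In these examples, however,
$K_X$ is large in only $p$ directions. This suggests measuring the
positivity one direction at a time.

We use the successive minima
$\epsilon_1(X)\geq\cdots\geq\epsilon_n(X)$ of $K_X$ at a very general point,
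introduced by Ambro and Ito (\cite{ai}, see Section 2.1). The first is the
supremum of the multiplicities of effective $\Q$-canonical divisors at that
point. The last is the Seshadri constant of the canonical model. Their
product is $\vol(X)$ up to a factor at most $n!$.

Let $T^p(X)\subset H^p(X,\Q)$ be the smallest rational Hodge substructure
whose complexification contains $H^{p,0}(X)$. Its dimension $\btr_p(X)$, the
{\bf transcendental Betti number}, is a birational invariant, and
$\btr_p(X)\geq h^{p,0}(X)$. Our main result says that it is controlled by at
most $2p$ directions, however large $n$ is.

\begin{theorem}
For every $n$ there is a constant $C_n$ such that every smooth projective
$n$-fold $X$ of general type satisfies
\[
\btr_p(X)\leq C_n\prod_{i=1}^{\min(2p,n)}\epsilon_i(X)
\qquad(1\leq p\leq n).
\]
\end{theorem}

For instance, a very general point has multiplicity at least
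$c_n\,h^{p,0}(X)^{1/2p}$ on some effective $\Q$-canonical divisor, where
$c_n>0$ depends only on $n$. The linear inequality gives the exponent $1/n$
here. In terms of the volume we obtain the following.

\begin{theorem}
Let $X$ be as above, let $\epsilon(X)=\epsilon_n(X)$, and suppose that
$2\leq 2p\leq n$. Then
\[
\vol(X)\geq C_n^{-1}\,\epsilon(X)^{\,n-2p}\;\btr_p(X).
\]
\end{theorem}

Consequently $\vol(X)$ grows at least like $h^{p,0}(X)^{n/2p}$, unless $X$
is covered by subvarieties of disproportionately small degree
(Theorem 5.1). No hypothesis is made on the singularities or the index of
the canonical model, or on the subvarieties through special points.

Products of curves show that at least $p$ minima are needed in Theorem 1.1,
and that the exponent $n/2p$ cannot be raised beyond $n/p$ (Example 5.1).
So the exponent is determined up to a factor $2$, uniformly in $n$ and $p$.
We expect that $p$ minima suffice, in analogy with the bounds predicted by
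Sarnak and Xue for ball quotients (\cite{sx}), but we do not prove this.

The proof takes place near the diagonal of $X\times X$. We pair a class made
from $T^p(X)$ with a form dual to the diagonal, and estimate the two Hodge
norms. This principle goes back to the inequality of Castelnuovo and Weil for
correspondences of curves. The closest earlier use known to us is the
diagonal criterion in K.~Xu's work on Calabi--Yau varieties
(\cite[Theorem 14.1]{xu}). Our task is to construct a metric which gives a
neighbourhood of the diagonal a large volume, from information at a general
point only. The difficulty is that sections vanishing along the diagonal may
have other common zeros, and blowing these up can destroy the primitivity
required by the Hodge--Riemann relations. We separate them from the diagonal
by an inequality of \L ojasiewicz type with controlled degree
(Proposition 3.1).

Section 2 collects facts on jets and on Hodge structures. Section 3 proves
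Theorems 1.1 and 1.2 assuming Proposition 3.1. The gluing used there is a
family version of the one used for K\"ahler packings (cf.\ \cite{wn}).
Section 4 proves the proposition. It combines a count in the style of
Siegel's lemma, differentiation in the parameter as in \cite{ekl}, and an
estimate for a determinant. Section 5 gives the application to Noether type
inequalities.

We write $F\lesssim G$ if $F\leq CG$ with $C$ depending {\bf only on $n$}.
For functions we write $F\preceq G$ if $F\leq CG$ with $C$ independent of the
point and of the parameter $\delta$ of Section 3.2; this $C$ may depend on
$X$ and on all other choices. We put
$dd^c=\frac{\sqrt{-1}}{2\pi}\partial\bar\partial$ and $V=\vol(X)$.
For a curve of genus $g$ we have $\btr_1=2g$ and $\epsilon_1=2g-2$, so we
assume $n\geq2$.

\section{Pluricanonical jets and transcendental cohomology}

\subsection{Successive minima and jets}

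For a very general point $x\in X$ one sets
\[
\epsilon_i(X)=\sup\{a/k \mid
\operatorname{codim}_x\operatorname{Bs}|kK_X\otimes\mathfrak m_x^a|\geq i\}.
\]
These numbers are birational invariants, independent of $x$. Ambro and Ito
(\cite{ai}) proved that
\begin{equation}\label{mink}
\epsilon_1(X)\cdots\epsilon_n(X)\leq V\leq
n!\,\epsilon_1(X)\cdots\epsilon_n(X),
\end{equation}
and that the last minimum of a semiample divisor is its Seshadri constant.

Let $z_1,\dots,z_n$ be algebraically independent rational functions on $X$.
We write $\partial_i=\partial/\partial z_i$, and we use
$\zeta_i=z_i-z_i(x)$ as coordinates at a general point $x$. Put
$m_1=4n^2\nu_n$.

\begin{lemma}
After renumbering the $z_i$, there are numbers $a_1\geq\cdots\geq a_n$ such
that
\[
1/m_1\leq a_i\leq\epsilon_i(X),\qquad V\lesssim a_1\cdots a_n,
\]
and such that for every $m\geq m_1$ and general $x$ the map
\[
H^0(X,mK_X)\longrightarrow
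{\cal O}_{X,x}/(\zeta_1^{\lceil ma_1\rceil},\dots,\zeta_n^{\lceil ma_n\rceil})
\]
is surjective.
\end{lemma}
\pf
Take a multiple $k$ of $\nu_n$ with $h^0(kK_X)\geq k^nV/(2\cdot n!)$.
Regard $E=H^0(X,kK_X)$ as a space of rational functions, and fix a monomial
order refining the degree. Let $\Sigma$ be the set of multi-indices $I$ such
that $\partial^I:E\to\C(X)$ is not a $\C(X)$-linear combination of the
$\partial^{I'}$ with $I'<I$. Then $\#\Sigma=\dim E$, and at a general point
$\Sigma$ is the set of exponents of lowest monomials of elements of $E$.

Differentiating a linear relation, we see that the complement of $\Sigma$ is
stable under increasing any entry. Let $d_i$ be the largest exponent of a
pure power of $\zeta_i$ occurring in $\Sigma$. Then
$\prod(d_i+1)\geq\dim E$. Also $d_i\geq k/\nu_n$, because $|\nu_nK_X|$ is an
immersion at $x$. Arrange that $d_1\geq\cdots\geq d_n$, and put
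$a_i=d_i/(4n^2k)$. Then $a_i\geq1/m_1$ and $V\lesssim\prod a_i$.

Sections with lowest monomials $\zeta_1^{d_1},\dots,\zeta_n^{d_n}$ have an
isolated common zero at $x$. Hence the first $i$ of them meet in codimension
$i$ at $x$, and $\epsilon_i(X)\geq d_i/k\geq a_i$.

Taking products, every $\zeta^I$ with all $I_i\leq d_i$ is the lowest monomial
of a section of $nkK_X$. By triangularity, $H^0(nkK_X)$ surjects onto
${\cal O}_{X,x}/(\zeta_1^{d_1+1},\dots,\zeta_n^{d_n+1})$. By Nakayama's
lemma, some $n$ sections of $nkK_X$ have a base ideal $\mathfrak b$ with
$\mathfrak b_x=(\zeta_1^{d_1},\dots,\zeta_n^{d_n})$.

Fix an effective $\Q$-divisor $F$ with $K_X-F$ ample; we may assume that
$x\notin F$. With $c=(m-2)/(nk)$, Nadel's vanishing theorem gives
$H^1(X,mK_X\otimes{\cal J}(\mathfrak b^c\cdot F))=0$
(\cite[Section 9.4]{la}). So $H^0(mK_X)$ surjects onto
${\cal O}_{X,x}/{\cal J}(\mathfrak b^c)_x$. By Howald's formula
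(\cite[Section 9.3]{la}), ${\cal J}(\mathfrak b^c)_x$ is generated by the
$\zeta^I$ with $\sum(I_i+1)/d_i>c$. Each such monomial has
$I_i\geq\lfloor cd_i/n\rfloor$ for some $i$. Since
$cd_i/n\geq2ma_i\geq2$, we have
$\lfloor cd_i/n\rfloor\geq\lceil ma_i\rceil$. \qed

\begin{corollary}
For $m\geq m_1$ we have $m^nV\lesssim h^0(mK_X)\lesssim m^nV$.
\end{corollary}
\pf
The lower bound follows from Lemma 2.1. The $m$-canonical image is a
nondegenerate $n$-fold of degree at most $m^nV$. Hence $m^nV\geq1$ and
$h^0(mK_X)\leq m^nV+n$. \qed

\subsection{Coordinates and derivations}

Let $m\geq m_1$ be an integer. It will be chosen in Section 4.1, depending
only on $n$. The canonical ring is finitely generated (\cite{bchm}). After
blowing up $X$, we may assume that the map $\pi:X\to X_{\rm can}$ to the
canonical model is a morphism, and that the moving part $|N|$ of $|mK_X|$ is
free. Put $P=m\pi^*K_{X_{\rm can}}$. Then $N$ and $P$ are nef and big, $P-N$
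is $\Q$-effective, and $P^n=m^nV$.

Choose $\sigma_0,\dots,\sigma_n\in H^0(mK_X)$ whose moving parts have no
common zero. Put $z_i=\sigma_i/\sigma_0$, and apply Lemma 2.1 to these
functions. Set
\[
R_k=\sigma_0^{-k}H^0(X,kmK_X)\subset\C(X).
\]
Then $R_k\subset R_{k+1}$ and $R_kR_{k'}\subset R_{k+k'}$.

\begin{lemma}
Put $e=n+2$. There is a nonzero $j\in R_e$ such that
\[
j\,\partial_iR_k\subset R_{k+e},\qquad
j^{2|I|}\partial^IR_k\subset R_{k+2e|I|}.
\]
\end{lemma}
\pf
Take $0\neq\sigma\in H^0((m-1)K_X)$ and put
$j=\sigma\,dz_1\wedge\cdots\wedge dz_n/\sigma_0$. For $u\in R_k$, the
section $\sigma_0^{k+n}\,du\wedge dz_2\wedge\cdots\wedge dz_n$ of
$K_X+(k+n)mK_X$ is holomorphic, since $d\sigma_0/\sigma_0$ occurs at most
once in each term of its local expansion. Hence
$j\partial_1u\in R_{k+n+1}$, and likewise for every $\partial_i$. The case
$u=z_1$ gives $j\in R_e$. The second inclusion follows by induction from
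\[
j^{2l+2}\partial_iu=j\cdot j\partial_i(j^{2l}u)-2l\,(j\partial_ij)\,j^{2l}u.
\]
\qed

Take $k_0$ with $k_0mK_{X_{\rm can}}$ very ample, and put
$\hh=(\sum|u_l|^2)^{1/2k_0}$, where $\{u_l\}$ is a basis of $R_{k_0}$. The
forms
\[
\omega_P=dd^c\log\hh^2,\qquad\omega_N=dd^c\log(1+|z|^2)
\]
extend to smooth semipositive forms on $X$ representing $P$ and $N$. For an
element $u$ given in $R_k$ we write $\|u\|=|u|/\hh^k$. This function is
bounded. For $u\in R_1$ we have
\begin{equation}\label{R1}
|u|\preceq(1+|z|^2)^{1/2}\preceq\hh .
\end{equation}

Let $X_0$ be the affine variety $X_{\rm can}\setminus\{\sigma_0=0\}$. Let
$X^\circ\subset X$ be the open set where $\sigma_0\neq0$, $j\neq0$ and $\pi$
is an isomorphism. The following lemma is proved in the Appendix.

\begin{lemma}
There is $c>0$ such that $r(x):=c\|j\|^2(x)\leq1$ and the following holds.
For $x\in X^\circ$, the local inverse of $z-z(x)$ at $x$ extends to an open
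embedding
\[
\iota_x:\{\zeta\in\C^n\mid\max|\zeta_i|<r(x)\}\longrightarrow X_0,
\]
and $\iota_x(\zeta)$ is holomorphic in $(x,\zeta)$.
\end{lemma}

\subsection{Transcendental cohomology}

Let $S\subset X$ be the intersection of $n-p$ general members of $|N|$. It is
a smooth irreducible $p$-fold.

\begin{lemma}
\begin{enumerate}
\item Every product of $n-p+1$ rational divisor classes annihilates
$T^p(X)$. Every divisor class on $S$ annihilates $T^p(X)|_S$.
\item For every nonempty Zariski open $S^\circ\subset S$, the space
$T^p(X)|_S$ lies in the image of $H^p_c(S^\circ,\Q)$.
\item Let ${\rm C}$ be the Weil operator. The hermitian form
\[
(\alpha,\alpha')=(-1)^{p(p-1)/2}\int_S{\rm C}\alpha\wedge\overline{\alpha'}
\]
is positive definite on $T^p(X)\otimes\C$.
\end{enumerate}
\end{lemma}
\pf
By minimality, a morphism from $T^p(X)$ to a mixed Hodge structure with no
part of type $(p,0)$ is zero. Applying this to the cup products gives 1.
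Applying it to $H^p(S\setminus S^\circ,\Q)$ gives 2, since
$\dim(S\setminus S^\circ)<p$.

For a nonzero holomorphic $p$-form $\alpha$ we have
$\int_S\alpha\wedge\bar\alpha=
\int_X\alpha\wedge\bar\alpha\wedge\omega_N^{n-p}\neq0$. So the kernel of
$T^p(X)\to H^p(S,\Q)$ has no part of type $(p,0)$. A complementary Hodge
substructure contains $H^{p,0}(X)$, so the kernel is zero. The image is
primitive by 1, and 3 follows from the Hodge--Riemann relations on $S$. \qed

\section{Proof of Theorems 1.1 and 1.2 assuming a separation estimate}

\subsection{The separation estimate}

We view an element of $R_k\otimes R_1$ as a function $f(x,y)$ on $X\times X$.
For a finite family $f=(f_l)$ of such elements we put
\[
\|f\|^2=\frac{\sum_l|f_l(x,y)|^2}{\hh(x)^{2k}\,(1+|z(y)|^2)}.
\]
We write $\zeta=z(y)-z(x)$. Given positive integer weights $w_1,\dots,w_n$,
we put $\wz=\max_i|\zeta_i|^{1/w_i}$.

\begin{proposition}
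The integer $m$ can be chosen, depending only on $n$, so that the following
holds. For every $\tau$ with $1/m_1\leq\tau\leq a_2$ there exist
\begin{itemize}
\item positive integers $t,w_1,\dots,w_n$ such that each $t_i:=t/w_i$ is an
integer,
\item a finite family $f$ in some $R_k\otimes R_1$, $k\geq1$,
\item a function $\rho=c\|u\|^{1/q}$, where $c>0$, $q$ and $qA$ are positive
integers and $0\neq u\in R_{qA}$,
\end{itemize}
such that
\[
t\lesssim\tau,\qquad k\leq A\lesssim\tau,\qquad
t_i\gtrsim\min(a_i,\tau),\qquad\rho\leq r/2,
\]
and such that
\begin{equation}\label{sep}
\rho(x)\wz^{2t}\preceq\|f\|(x,\iota_x(\zeta))\preceq(\wz/\rho(x))^{2t}
\end{equation}
whenever $x\in X^\circ$, $\rho(x)>0$ and $\wz\leq\rho(x)$.
\end{proposition}

In this section we assume the proposition. Blowing up $X$ inside
$\{\sigma_0=0\}$, we may assume that the fractional ideal
$(1,z_1^{t_1},\dots,z_n^{t_n})$ is invertible. Translating the $z_i$ by
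constants does not change its integral closure, so it stays invertible after
any such translation. Now take $S$ as in Section 2.3, and put
$S^\circ=S\cap X^\circ\cap\{u\neq0\}$. On $S^\circ$ we have
\begin{equation}\label{rho}
dd^c\log\rho^2=-A\,\omega_P .
\end{equation}
From now on $\rho$ and $\omega_P$ are taken in the variable $x\in S$. The tube
\[
{\cal T}=\{(x,y)\in S^\circ\times X\mid\pi(y)=\iota_x(\zeta)
\mbox{ for some $\zeta$ with }\wz<\rho(x)\}
\]
is open. At its boundary points in $S^\circ\times X$ we have
$\pi(y)=\iota_x(\zeta)$ with $\wz=\rho(x)$. A subset or a divisor on a
modification of $S\times X$ is called {\bf vertical} if it lies over
$S\setminus S^\circ$.

\subsection{Construction of a metric}

Fix a smooth convex function $\chi$ with $\chi(s)=0$ for $s\leq-1$ and
$\chi(s)=s$ for $s\geq1$. For $\delta>0$ put
\[
v=\log\frac{\sum_i|\zeta_i|^{2t_i}}{\delta\rho^{8t}},\qquad
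\varphi=dd^c\log\sum_i|\zeta_i|^{2t_i},\qquad\gamma=dd^c\chi(v).
\]
On ${\cal T}\setminus\{\zeta=0\}$ we have $\varphi\geq0$, $\varphi^n=0$ and
$dd^cv=\varphi+4tA\omega_P$. In particular $\gamma$ is smooth and semipositive
on ${\cal T}$.

\begin{lemma}
For small $\delta$ there are a modification $Y\to S\times X$, composed of
blowing ups with smooth vertical centers, and a smooth closed semipositive
$(1,1)$-form $\omega$ on $Y$ with the following properties.
\begin{enumerate}
\item $v$ extends to a continuous map $Y\to[-\infty,\infty]$, smooth where it
is finite, and $v>2$ on the boundary of ${\cal T}$ in $S^\circ\times X$.
\item $[\omega]$ is the sum of the pullback of $N$ from the second factor, a
rational divisor class from $S$, and a vertical $\Q$-divisor.
\item $\omega=\gamma+\omega_N(x)$ on ${\cal T}\cap\{v<2\}$.
\end{enumerate}
\end{lemma}
\pf
Put $B=5t+1$, let $\ell$ be a sufficiently divisible integer, and set
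\begin{align*}
\psi_1&=\frac1\ell\log\bigl(\|f\|^{2\ell}+(\delta\rho^B)^{2\ell}\bigr),\\
\psi_2&=\chi(v)+\log(\delta^{3/2}\rho^{2B})
+\log\frac{1+|z(x)|^2}{1+|z(y)|^2}.
\end{align*}
Let $\beta=BA\,\omega_P+\omega_N(y)$. By (\ref{rho}) and $k\leq A$,
\begin{equation}\label{psh}
\beta+dd^c\psi_1\geq0\mbox{ on }S^\circ\times X,\qquad
\beta+dd^c\psi_2=\gamma+\omega_N(x)\mbox{ on }{\cal T}.
\end{equation}

\noindent{\em Step 1: comparison.} The last term of $\psi_2$ is bounded on
${\cal T}$, since $|\zeta_i|\leq1$ there. Note that
$\wz^{2t}\leq\sum|\zeta_i|^{2t_i}\leq n\wz^{2t}$. On the boundary of
${\cal T}$ we have $v\geq-\log\delta>2$, and (\ref{sep}) gives
\[
e^{\psi_2}\preceq\delta^{1/2}\rho^{2B-6t}=\delta^{1/2}\rho^{4t+2}
\preceq\delta^{1/2}e^{\psi_1}.
\]
On ${\cal T}\cap\{v<2\}$ we have $\wz^{2t}\preceq\delta\rho^{8t}$. So
(\ref{sep}) gives $\|f\|\preceq\delta\rho^{6t}\leq\delta\rho^B$, and
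\[
e^{\psi_1}\preceq\delta^2\rho^{2B}\preceq\delta^{1/2}e^{\psi_2}.
\]
Fix $\delta$ so small that $\psi_2-\psi_1<-2$ on the first set and
$\psi_2-\psi_1>2$ on the second.

\smallskip\noindent{\em Step 2: the model.} Locally on $S\times X$, the
function $e^{\ell v}$ is a smooth positive multiple of $\sum|g_l|^2$ with
meromorphic $g_l$. The fractional ideal generated by $1$ and the $g_l$ is
invertible over $S^\circ$. Make it invertible by vertical blowing ups. Then
near each point either $e^{\ell v}$ or $e^{-\ell v}$ is smooth. This proves 1,
and shows that $\chi(v)-\ell^{-1}\log(1+e^{\ell v})$ is smooth.

Next, $e^{\ell\psi_1}$ is locally a combination of squared moduli of
holomorphic functions with smooth positive coefficients. The ideal of these
functions is trivial over $S^\circ$, and we make it invertible in the same
way. Now locally $\ell\psi_i=\log|g_i|^2+(\mbox{smooth})$ for $i=1,2$, where
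$g_i$ is an equation of a divisor $D_i$. Over $S^\circ$ we have $D_1=0$, and
$D_2\leq0$ because all $t_i\geq1$. So further vertical blowing ups make the
fractional ideal $(g_1,g_2)$ invertible. On the resulting model $Y$, the
difference $\psi_2-\psi_1$ is a continuous map to $[-\infty,\infty]$, smooth
where it is finite.

\smallskip\noindent{\em Step 3: gluing.} A connected component of
$\{\psi_2-\psi_1>-2\}\subset Y$ remains connected when its vertical part is
removed. By Step 1, what remains lies in ${\cal T}$ or is disjoint from it.
Let $O$ be the union of the components of the first kind. On $O$ let $\psi$ be
a regularized maximum of $\psi_1$ and $\psi_2$, equal to the maximum where
$|\psi_1-\psi_2|\geq1$. Outside $O$ put $\psi=\psi_1$.

Near each point of $Y$, the function $\psi$ differs from $\psi_1$ or from
$\psi_2$ by a smooth function. It is smooth over $S^\circ$. So the form
$\beta+dd^c\psi$ on $S^\circ\times X$ extends to a smooth form $\omega$ on
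$Y$, and the Poincar\'e--Lelong formula gives 2. Semipositivity and 3 follow
from (\ref{psh}) and Step 1. \qed

\subsection{A form dual to the diagonal}

Let $U\subset Y$ be the union of the components of $\{v<2\}$ which meet
${\cal T}$. As in Step 3, its part over $S^\circ$ is ${\cal T}\cap\{v<2\}$.
The set $U_1=U\cap\{v\leq1\}$ is compact. Put
\[
\Omega=\omega+4tA\,\omega_P\mbox{ on }Y,\qquad
\theta=(\gamma-4tA\,\omega_P)^n\mbox{ on }U.
\]
Where $v>1$ we have $\theta=\varphi^n=0$. So $\theta$ extends by zero to a
smooth closed form on $Y$. Let $\Delta\subset S\times X$ be the graph of the
inclusion, and put $\mu=t_1\cdots t_n$.

\begin{lemma}
\begin{enumerate}
\item If $\eta$ is a closed $2p$-form with compact support in
$S^\circ\times X$, then $\int_Y\theta\wedge\eta=\mu\int_\Delta\eta$.
\item $\int_{U_1}\Omega^{n+p}\lesssim\mu\,(tA)^p\,V$.
\end{enumerate}
\end{lemma}
\pf
For $s>0$ the function $\chi(v+s)-s-\chi(v)$ is smooth on $U$ and supported in
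$U_1$. So replacing $\chi(v)$ by $\chi(v+s)$ changes $\theta$ by an exact
form. For large $s$, over a given compact part of $S^\circ$, the new form is
supported in a neighbourhood of $\Delta$ on which $(x,\zeta)$ are coordinates.
Its integral over each fiber is $\mu$, the degree of
$\zeta\mapsto(\zeta_1^{t_1},\dots,\zeta_n^{t_n})$. Thus it is $\mu$ times a
Thom form of $\Delta$. This proves 1.

Put $H=8tA\,\omega_P+\omega_N(x)$. Since $0\leq\chi'\leq1$, Lemma 3.1 gives
\[
0\leq\Omega\leq\chi''(v)\,dv\wedge d^cv+\varphi+H
\]
almost everywhere on $U_1$. As $(dv\wedge d^cv)^2=0$, $\varphi^n=0$ and
$H^{p+1}=0$, we get
\[
\Omega^{n+p}\lesssim\chi''(v)\,dv\wedge d^cv\wedge\varphi^{n-1}\wedge H^p.
\]
The map $(x,\zeta)$ is injective on ${\cal T}$ outside a set of measure zero.
For fixed $x$ we have
$\int_{\C^n}\chi''(v)\,dv\wedge d^cv\wedge\varphi^{n-1}=\mu$. Finally
\[
\int_SH^p=(8tAP+N)^p\cdot N^{n-p}\leq(9tA)^pP^n=(9tA)^pm^nV.
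\]
This proves 2. \qed

\subsection{Use of the Hodge--Riemann relations}

Put $b=\btr_p(X)$. Let $\alpha_1,\dots,\alpha_b$ be a basis of
$T^p(X)\otimes\C$ which consists of classes of pure type and is orthonormal
for the form of Lemma 2.4. Consider
\[
\eta=(-1)^{p(p-1)/2}\sum_{l=1}^b({\rm C}\alpha_l)|_S\otimes\overline{\alpha_l}
\ \in H^{p,p}(S\times X).
\]
We denote its pullback to $Y$ by the same letter. Orthonormality gives
\begin{equation}\label{eta}
\int_\Delta\eta=b,\qquad
\Bigl|\int_{S\times X}\eta\wedge\bar\eta\wedge\omega_N(y)^{n-p}\Bigr|\leq b.
\end{equation}
By Lemma 2.4, $\eta$ has a representative with compact support in
$S^\circ\times X$. In particular it annihilates every vertical divisor. By the
same lemma it annihilates every divisor class from $S$.

There is a K\"ahler form $\omega_0$ on $Y$ whose class is the sum of a divisor
from $S$, a divisor $L$ from the second factor, and a vertical divisor. For
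rational $\kappa>0$ the form $\Omega_\kappa=\Omega+\kappa\omega_0$ is
K\"ahler, and
\[
\eta\cdot[\Omega_\kappa]^i=\eta\cdot(N+\kappa L)^i\qquad(i\geq0).
\]
For $i=n-p+1$ this is zero by Lemma 2.4. Since $\dim Y=n+p$, the class $\eta$
is primitive for $\Omega_\kappa$. By the Hodge--Riemann relations and
(\ref{eta}), its harmonic representative $\eta_\kappa$ satisfies
\[
\lim_{\kappa\to0}\|\eta_\kappa\|^2_{L^2(\Omega_\kappa)}\lesssim
\lim_{\kappa\to0}\bigl|\eta\cdot\bar\eta\cdot(N+\kappa L)^{n-p}\bigr|\leq b.
\]
On $U$ we have $-\Omega_\kappa\leq\gamma-4tA\omega_P\leq\Omega_\kappa$, so
that $|\theta|_{\Omega_\kappa}\lesssim1$ pointwise. By Lemma 3.2,
\[
\limsup_{\kappa\to0}\|\theta\|^2_{L^2(\Omega_\kappa)}\lesssim\mu(tA)^pV,
\qquad\int_Y\theta\wedge\eta_\kappa=\mu b.
\]
The Cauchy--Schwarz inequality now gives
$(\mu b)^2\lesssim b\,\mu\,(tA)^pV$.

\subsection{Completion of the proof assuming Proposition 3.1}

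By the last inequality, Proposition 3.1 and Lemma 2.1,
\[
\btr_p(X)\lesssim\frac{(tA)^pV}{t_1\cdots t_n}\lesssim
\tau^{2p}\prod_{i=1}^n\frac{a_i}{\min(a_i,\tau)}
\qquad(1/m_1\leq\tau\leq a_2).
\]
If $2p\leq n$, take $\tau=a_{2p}$. The right hand side is then
$a_1\cdots a_{2p}$. If $2p>n$, take $\tau=1/m_1$. It is then at most
$a_1\cdots a_n$. Since $a_i\leq\epsilon_i(X)$, this proves Theorem 1.1.
Theorem 1.2 follows from Theorem 1.1 and the first inequality in
(\ref{mink}).

\section{Proof of the separation estimate}

In this section we prove Proposition 3.1, and so remove the assumption made in
Section 3.

\subsection{A large space of leading forms}

For the moment $m\geq m_1$ is arbitrary. The implied constants do not depend
on it until its value is fixed below. Let $T_i$ be the largest power of $2$
not exceeding $m\min(a_i,\tau)$. Since $\tau\leq a_2$, we have $T_1=T_2=:T$.
Put
\[
w_i=T/T_i,\qquad\Pi=T_1\cdots T_n,\qquad k=(2en+1)T.
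\]
Thus $w_1=w_2=1$. Give both $\zeta_i$ and $\partial/\partial\zeta_i$ the weight
$w_i$. Let ${\cal P}_d$ and ${\cal D}_d$ be the spaces of homogeneous
polynomials of weight $d$ in these two sets of variables. They are dual to
each other.

An element $g\in R_T\otimes R_1$ has a Taylor expansion
$g=\sum_Ig_I(x)\zeta^I$ along the diagonal. Its nonzero part of lowest weight
is its {\bf leading form}. By Lemma 2.2,
\begin{equation}\label{coef}
j^{2nT}g_I\in R_{k+1}\qquad(|I|\leq nT).
\end{equation}

\begin{lemma}
There are $c_1=c_1(n)>0$ and $d<nT$ such that the leading forms of weight $d$
span a $\C(X)$-subspace of ${\cal P}_d\otimes\C(X)$ of dimension at least
$c_1\Pi/T$.
\end{lemma}
\pf
By Lemma 2.1, some subspace $W\subset R_1$ of dimension $\Pi$ maps
isomorphically onto ${\cal O}_{X,x}/(\zeta_1^{T_1},\dots,\zeta_n^{T_n})$ for
general $x$. Hence each nonzero $g\in R_T\otimes W$ has $g_I\neq0$ for some $I$
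with all $I_i<T_i$. Its leading form therefore has weight less than $nT$.

Filter $R_T\otimes W$ by this weight. For some $d<nT$ the graded piece, which
is a complex vector space of leading forms of weight $d$, has dimension at
least $\Pi\dim R_T/(nT)$. Suppose that its span over $\C(X)$ has dimension
$s$. Then its elements are determined by $s$ of their coefficients, so
(\ref{coef}) gives
\[
\Pi\dim R_T/(nT)\leq s\dim R_{k+1}.
\]
By Corollary 2.1, $\dim R_{k+1}\lesssim\dim R_T$. \qed

Choose a power of two $M=M(n)$ with $4n^{n-2}/M<c_1$. We now fix
\[
m=2Mm_1,\qquad t=T/M.
\]
Then $T_i\geq M$, so $t$ and $t_i=T_i/M$ are positive integers. Moreover
$t\leq T\lesssim\tau$ and $t_i\gtrsim\min(a_i,\tau)$.

Choose $g_1,\dots,g_s\in R_T\otimes R_1$ whose leading forms have weight $d$
and form a basis of the subspace of Lemma 4.1. Let $G_l$ be $j^{2nT}$ times the
leading form of $g_l$.

\begin{lemma}
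We have $d\geq4t$, and the map
\[
\Lambda:{\cal D}_{4t}\otimes\C(X)\longrightarrow
({\cal P}_{d-4t}\otimes\C(X))^{\oplus s},\qquad
\xi\longmapsto(\xi G_1,\dots,\xi G_s),
\]
is injective.
\end{lemma}
\pf
A nonzero $\xi$ maps ${\cal P}_d\otimes\C(X)$ onto
${\cal P}_{d-4t}\otimes\C(X)$, because the dual map is multiplication by $\xi$.
(The target is zero if $d<4t$.) So the dimension of its kernel is the number
of monomials $\zeta^I$ of weight $d$ with $I_1<4t$. Such a monomial has
$I_i<nT_i$ for $i\geq3$, and $I_2$ is determined by the other exponents. The
kernel thus has dimension at most
\[
4t\prod_{i\geq3}(nT_i)=\frac{4n^{n-2}}{M}\cdot\frac{\Pi}{T}<c_1\frac{\Pi}{T}.
\]
It cannot contain all the $G_l$. Both assertions follow. \qed

\subsection{Estimate of a determinant}

Put $q=\dim{\cal D}_{2t}$ and $q'=\dim{\cal D}_{4t}$. Since $w_1=1$, these
numbers count the vectors $(I_2,\dots,I_n)$ of weight at most $2t$ and at most
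$4t$ respectively. Halving each entry and rounding down, we see that
\begin{equation}\label{qq}
q\leq q'\leq2^{n-1}q .
\end{equation}
In monomial bases the entries of $\Lambda$ lie in $R_{k+1}$. By Lemma 4.2 it
has a nonzero maximal minor $u_0\in R_{q'(k+1)}$.

The degree of $u_0$ is far too large for our purpose. The key point is that
only its $q$-th root enters the estimate.

\begin{lemma}
For $x\in X^\circ$ and $\zeta\in\C^n$ we have
\[
\|u_0\|^{1/q}(x)\,\wz^{2t}\preceq
\max_{l,J}\frac{|\partial_\zeta^JG_l(x;\zeta)|}{\hh(x)^{k+1}},
\]
where $J$ runs over the multi-indices of weight $d-2t$.
\end{lemma}
\pf
By homogeneity we may assume $\wz=1$. Call the right hand side $\lambda$. Let
$\xi_\zeta\in{\cal D}_{2t}$ be the operator which evaluates elements of
${\cal P}_{2t}$ at $\zeta$. It is nonzero, since ${\cal P}_{2t}$ contains a
power of each variable. The Taylor coefficients of
$\xi_\zeta G_l\in{\cal P}_{d-2t}$ are the numbers
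$\partial^J_\zeta G_l(x;\zeta)/J!$. Hence
$|\xi_\zeta G_l|\preceq\lambda\hh^{k+1}$.

Multiplication by $\xi_\zeta$ embeds ${\cal D}_{2t}$ in ${\cal D}_{4t}$. By
compactness of $\{\wz=1\}$, its inverse on the image is uniformly bounded.
Therefore the matrix $\Lambda(x)/\hh(x)^{k+1}$ has norm $\preceq\lambda$ on the
$q$-dimensional subspace $\xi_\zeta{\cal D}_{2t}$. So $q$ of its $q'$ singular
values are $\preceq\lambda$. The others are bounded, since the entries are
bounded. It follows that $\|u_0\|\preceq\lambda^q$. \qed

\subsection{Completion of the proof}

For $J$ of weight $d-2t$, differentiate in the first variable and set
\[
f_{l,J}=j(x)^{2nT}\,\partial_x^Jg_l(x,y).
\]
By Lemma 2.2, $f_{l,J}\in R_k\otimes R_1$. In the Taylor expansion along the
diagonal, the $i$-th derivative in $x$ acts as the sum of
$-\partial/\partial\zeta_i$ and of $\partial_i$ applied to the coefficients.
The latter does not lower the weight. Hence
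\[
f_{l,J}=(-1)^{|J|}\partial_\zeta^JG_l+(\mbox{terms of weight}>2t).
\]
Let $f$ be the family of all $f_{l,J}$. For $x\in X^\circ$ consider the vector
valued holomorphic function
\[
F(\zeta)=\frac{f(x,\iota_x(\zeta))}{\hh(x)^k(1+|z(x)|^2)^{1/2}},
\qquad\wz<r(x).
\]
As $r\leq1$, we have $|F|\preceq\|f\|\preceq|F|$. By (\ref{R1}), $F$ is bounded
uniformly in $x$. Let $F_0$ be its part of weight $2t$. By Lemma 4.3 and
(\ref{R1}),
\[
\|u_0\|^{1/q}\wz^{2t}\preceq|F_0(\zeta)|.
\]
Apply the Cauchy estimates to
$\lambda\mapsto F(\lambda^{w_1}\zeta_1,\dots,\lambda^{w_n}\zeta_n)$. For
$\wz\leq r/2$ they give
\[
|F|\preceq(\wz/r)^{2t},\qquad|F-F_0|\preceq(\wz/r)^{2t+1}.
\]
Now put
\[
u=u_0\,j^{(4t+2)q},\qquad A=\frac{q'}{q}(k+1)+(4t+2)e,\qquad
\rho=c\|u\|^{1/q}.
\]
Then $u\in R_{qA}$, and $k\leq A\lesssim T\lesssim\tau$ by (\ref{qq}). The
function $\rho$ is a constant multiple of $\|u_0\|^{1/q}r^{2t+1}$. For small
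$c$ we therefore have $\rho\leq r/2$, and $|F-F_0|\leq|F_0|/2$ whenever
$\wz\leq\rho$. Since $\rho\preceq\|u_0\|^{1/q}$, both inequalities in
(\ref{sep}) follow.

This proves Proposition 3.1, and with it Theorems 1.1 and 1.2.

\section{Noether type inequalities}

For a $d$-dimensional subvariety $Z$ of the canonical model, put
$\deg Z=K_{X_{\rm can}}^d\cdot Z$. These degrees, for subvarieties through a
very general point, govern the birationality of $|mK_X|$ in \cite{ts}. They
also govern the number of holomorphic forms.

\begin{theorem}
Let $X$ be a smooth projective $n$-fold of general type, let $2\leq2p<n$, and
let $\lambda>0$. Suppose that $\deg Z\geq\lambda^{\dim Z}$ for every positive
dimensional subvariety $Z$ through a very general point of $X_{\rm can}$. Then
\[
\vol(X)\gtrsim\lambda^{n-2p}\,\btr_p(X).
\]
In particular, if one can take $\lambda=\vartheta\vol(X)^{1/n}$, then
\[
\vol(X)\geq c(n,\vartheta)\,h^{p,0}(X)^{n/2p},
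\]
where $c(n,\vartheta)>0$ depends only on $n$ and $\vartheta$.
\end{theorem}
\pf
By \cite[Theorem 3.1]{ekl}, if a nef divisor has degree at least $(d\alpha)^d$
on every $d$-dimensional subvariety through a very general point, for all
$d\geq1$, then its Seshadri constant at a very general point is at least
$\alpha$. Applied to a multiple of $K_{X_{\rm can}}$, this gives
$\epsilon(X)\geq\lambda/n$. The first assertion now follows from Theorem 1.2.
The second follows by substituting $\lambda=\vartheta\vol(X)^{1/n}$. \qed

\begin{example}{\rm
Let $X$ be the product of $n$ curves of genus $g\geq2$. Then
\[
\vol(X)=n!\,(2g-2)^n,\qquad h^{p,0}(X)=\binom npg^p.
\]
The divisor $K_X$ is numerically $2g-2$ times an ample integral divisor, so
$\deg Z\geq(2g-2)^{\dim Z}$ for every $Z$. Theorem 5.1 applies with
$\vartheta=(n!)^{-1/n}$, and its exponent $n/2p$ cannot be replaced by any
number larger than $n/p$. Moreover $\epsilon_n(X)\gtrsim g$, so (\ref{mink})
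shows that all $\epsilon_i(X)$ are comparable to $g$. Hence Theorem 1.1 would
be false with fewer than $p$ factors.}
\end{example}

\section{Appendix}

\subsection{Proof of Lemma 2.3}

Let $u_1,\dots,u_s$ be homogeneous generators of the graded ring
$\bigoplus_kR_k$, of degrees $k_1,\dots,k_s$. Regarded as functions, they embed
$X_0$ as a closed subvariety of $\C^s$. By Lemma 2.2,
\[
j=Q_0(u),\qquad\partial_iu_l=Q_{il}(u)/Q_0(u),
\]
where $Q_0$ and $Q_{il}$ are weighted homogeneous polynomials of degrees $e$
and $k_l+e$.

Fix $x\in X^\circ$. By homogeneity, the functions $\tilde u_l=u_l/\hh(x)^{k_l}$
satisfy the same differential equations. Their values at $x$ lie in a bounded
set independent of $x$, and $|Q_0(\tilde u(x))|=\|j\|(x)$. On the ball of
radius $c'\|j\|(x)$ around $\tilde u(x)$, with $c'$ small and independent of
$x$, we have $|Q_0|\geq\|j\|(x)/2$. So the right hand sides of the equations
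are $\preceq1/\|j\|(x)$ there.

Solve the equations along the rays from $\zeta=0$. For small $c$ the solution
exists and stays in this ball as long as $\max|\zeta_i|<c\|j\|^2(x)$. It is
holomorphic in $\zeta$ and in the initial value. Undoing the scaling, we obtain
$\iota_x(\zeta)$, holomorphic in $(x,\zeta)$.

By the identity theorem, $\iota_x$ takes values in $X_0$ and satisfies
$z(\iota_x(\zeta))=z(x)+\zeta$. It is thus an injective immersion of an
$n$-dimensional manifold into $X_0$. Since $X_0$ is normal of dimension $n$, it
is locally irreducible, and $\iota_x$ is an open embedding. Decreasing $c$, we
have $r\leq1$. \qed

\end{document}
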